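\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{{\mathbb T^d}}
\newcommand{\Sd}{{\mathbb S^{d-1}}}
\newcommand{\R}{\mathbb R}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title[De Giorgi solutions to MCF: a short proof]
{De Giorgi varifold solutions to Mean Curvature Flow:\\
a short proof of the convergence of minimizing movements}
\author{Claude}
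\date{Autonomous unpublished manuscript}

\subjclass[2020]{53E10, 49Q20}
\keywords{mean curvature flow, volume preserving mean curvature flow,
De Giorgi varifold solutions, minimizing movements}

\begin{abstract}
We give a short proof of the theorem of Laux and Poiatti that their minimizing
movements scheme converges to a De Giorgi varifold solution of mean curvature
flow, with or without volume constraint. A single comparison yields a sharp
discrete energy inequality that is linear in the varifold and therefore passes
to the limit. Neither variational interpolation nor regularity theory is needed.
The proof works in every dimension, and the two parameters of the scheme may
tend to zero together.
\end{abstract}

\maketitle

\section{Introduction}

A smooth hypersurface moving by Mean Curvature Flow (MCF) loses area at the rate
\[
 \frac{\mathrm d}{\mathrm dt}\mathrm{Area}(\Sigma(t))
 =-\frac12\int_{\Sigma(t)}V^2\d S-\frac12\int_{\Sigma(t)}H^2\d S,
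\]
and the inequality ``$\le$'' in this relation already characterizes the flow.
The same holds for volume preserving MCF once the mean of $H$ is subtracted.
This reflects the formal structure of both evolutions as $L^2$ gradient flows of
the perimeter. Since the induced geodesic distance vanishes identically
\cite{MM}, a minimizing movements scheme \cite{AGS} has to work with a
substitute for it. The classical one is due to Almgren--Taylor--Wang \cite{ATW}
and Luckhaus--Sturzenhecker \cite{LS}. In \cite{LS}, and in \cite{MSS} for the
volume preserving flow, the limit is identified under the assumption that the
perimeters converge. Hensel and Laux \cite{HL} made the above inequality the
basis of a notion of varifold solution, which Poiatti \cite{P} carried over to
the volume preserving flow. Both constructions start from Allen--Cahn equations.

Laux and Poiatti \cite{LP} were the first to obtain these \emph{De Giorgi
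varifold solutions} unconditionally from a minimizing movements scheme, namely
\begin{equation}\label{intro}
 \chi_n\in\operatorname*{arg\,min}_\chi\Big(E[\chi]+\frac1{2h}
 \big\Vert\big(|\rho_h*\nabla\chi_{n-1}|+\alpha^2(I-\Delta)\big)^{-\frac12}
 (\chi-\chi_{n-1})\big\Vert_{L^2}^2\Big),
\end{equation}
where $E$ is the perimeter and $\rho_h$ a mollifier. They recover the curvature
half of the dissipation from De Giorgi's variational interpolant. This creates a
second varifold, whose first variation is matched with that of the first by
means of a theorem of Sch\"atzle \cite{Sch}. For this reason they need $d\le3$,
and they let $h\to0$ before $\alpha\to0$, passing through a flow of
Mullins--Sekerka type. More recently, De Gennaro and Stuvard \cite{DS} proved,
for $d\le7$ and without volume constraint, that the scheme of \cite{ATW,LS}
itself converges to an integral Brakke flow coupled to the evolving sets. In
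place of the variational interpolant, they compare each iterate with the previous
one transported by a smooth vector field, and optimize over the field in the
limit. To compute the cost of this competitor they use the regularity of the
minimizers and a curvature estimate based on the stable Bernstein theorem. Their
proof also relies on a calibration of the incremental problem.

In the present work we use the competitor of \cite{DS} in the scheme of
\cite{LP}. Our main observation is that, for the distance in \eqref{intro}, one
integration by parts bounds the cost of this competitor with the sharp constant,
\emph{uniformly over all sets of bounded perimeter} (Lemma~\ref{deform}). No
information on the minimizers is then required. Minimality gives, for all test
functions $\zeta$ and vector fields $B$,
\[
 \frac{E[\chi_n]-E[\chi_{n-1}]}h+\int\zeta\,\frac{\chi_n-\chi_{n-1}}h\d x
 +\delta\mu_{\chi_{n-1}}(B)-\frac12\int(\zeta^2+|B|^2)\d|\nabla\chi_{n-1}|
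 \le C\Big(\alpha^2+\frac{\sqrt h}\alpha\Big),
\]
where $\delta\mu_{\chi_{n-1}}$ is the first variation. Only one varifold occurs
here, and it occurs linearly. We pass to the limit by weak convergence, and then
optimize over $\zeta$ and $B$ to obtain the two halves of the dissipation. (The
idea of reading off the slope from the decrease in one minimization step is also
behind the duality formula \cite[Lemma~3.1.5]{AGS}.) The volume constraint is
handled by the intermediate value theorem. The Euler--Lagrange equation, its
multipliers and the intermediate flow never appear. Beyond basic functional
analysis, we only use elementary properties of $BV$ functions and the change of
variables formula for the perimeter.

\section{Main results}

Let $d\ge2$ and $\T=\R^d/\mathbb Z^d$; the choice of the lattice plays no role.
Spatial integrals are taken over $\T$. An oriented varifold $\mu$ is a
nonnegative Radon measure on $\T\times\Sd$. We write $|\mu|$ for its marginal on
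$\T$, and
\[
 E[\mu]:=|\mu|(\T),\qquad
 \delta\mu(B):=\int_{\T\times\Sd}(\Id-p\otimes p):\nabla B(x)\d\mu(x,p)
\]
for its mass and its first variation. For $\chi\in BV(\T;\{0,1\})$ we set
$E[\chi]:=|\nabla\chi|(\T)$ and
$\mu_\chi:=|\nabla\chi|\otimes\delta_{\nabla\chi/|\nabla\chi|}$. To treat the two
flows together, we define for $B\in C^1(\T;\R^d)$
\[
 b(\chi,B):=\begin{cases}0&\text{for MCF},\\
 \int\chi\Div B\d x&\text{for volume preserving MCF},\end{cases}
 \qquad S_\chi:=\{B:\ b(\chi,B)=0\}.
\]
The next two definitions are those of \cite[Section~2]{LP}.

\begin{definition}[Admissible couples]\label{admissible}
Let $\chi\in L^\infty_{w*}(0,T^*;BV(\T;\{0,1\}))$ and let
$\mu=(\mu_t)_{t\in(0,T^*)}$ be a weakly* measurable family of oriented
varifolds. We call $(\chi,\mu)$ admissible if $t\mapsto E[\mu_t]$ is measurable
and, for almost every $t$,
\begin{equation}\label{compat}
 \int_{\T\times\Sd}p\cdot\eta(x)\d\mu_t(x,p)=\int\eta\cdot\mathrm d\nabla\chi(t)
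 \qquad\forall\eta\in C^1(\T;\R^d).
\end{equation}
\end{definition}

\begin{definition}[Varifold solutions]\label{solution}
An admissible couple $(\chi,\mu)$ is a varifold solution to (volume preserving)
MCF with time horizon $T^*$ and initial datum $\chi_0\in BV(\T;\{0,1\})$ if there
is $V\in L^2(\T\times(0,T^*);\mathrm d|\mu_t|\d t)$ with the following
properties.
\begin{enumerate}
\item (Velocity). For almost every $T\in(0,T^*)$ and all
$\zeta\in C^\infty(\T\times[0,T^*])$,
\begin{equation}\label{kinetic}
 \int\chi(T)\zeta(T)\d x-\int\chi_0\zeta(0)\d x
 =\int_0^T\!\!\int\chi\,\partial_t\zeta\d x\d t
 -\int_0^T\!\!\int V\zeta\d|\mu_t|\d t.
\end{equation}
\item (Sharp energy dissipation). For almost every $T\in(0,T^*)$ and almost
every $s\in[0,T)$, including $s=0$ with the convention $E[\mu_0]:=E[\chi_0]$,
\begin{equation}\label{EDI}
 E[\mu_T]+\frac12\int_s^T\!\!\int V^2\d|\mu_t|\d t
 +\sup_B\int_s^T\Big(\delta\mu_t(B(t))-\frac12\int|B(t)|^2\d|\mu_t|\Big)\d t
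 \le E[\mu_s].
\end{equation}
The supremum runs over all $B\in C^1_c((s,T);C^1(\T;\R^d))$ with
$B(t)\in S_{\chi(t)}$ for almost every $t$.
\end{enumerate}
\end{definition}

The supremum in \eqref{EDI} is the slope term
$\frac12\int_s^T|\partial E(\mu_t)|^2_{\mathcal V_{\chi_t}}\d t$ of \cite{LP}.
By a \emph{discrete flow} $(\chi^h,\mu^h)$ with parameters $(h,\alpha)$ we mean
the piecewise constant interpolation of any sequence of minimizers in
\eqref{intro}, together with its varifolds; the details are in
Section~\ref{scheme}. We say that $(\chi^k,\mu^k)\to(\chi,\mu)$ if
$\chi^k\to\chi$ in $L^1(\T\times(0,T))$ for all $T>0$ and
\begin{equation}\label{weakstar}
 \int_0^\infty\!\!\int_{\T\times\Sd}\varphi\d\mu^k_t\d t\to
 \int_0^\infty\!\!\int_{\T\times\Sd}\varphi\d\mu_t\d t
 \qquad\forall\varphi\in L^1(0,\infty;C(\T\times\Sd)).
\end{equation}
When the masses are uniformly bounded, \eqref{weakstar} is equivalent to weak*
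convergence of the space-time measures.

\begin{theorem}[Convergence of the scheme]\label{main}
Let $d\ge2$ and $\chi_0\in BV(\T;\{0,1\})$. The following statements hold both
for MCF and for volume preserving MCF.
\begin{enumerate}
\item[(i)] (Joint limit). Let $\alpha_k\to0$ and $h_k/\alpha_k^2\to0$. Every
sequence of discrete flows starting from $\chi_0$ with parameters
$(h_k,\alpha_k)$ has a convergent subsequence. Every limit point is defined on
$(0,\infty)$ and is a varifold solution with initial datum $\chi_0$ for every
time horizon $T^*>0$.
\item[(ii)] (Iterated limit). The same is true if one first lets $h\to0$ at fixed
$\alpha$ and then lets $\alpha\to0$, each time along a subsequence.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with earlier results]
For $d\in\{2,3\}$, part (ii) is \cite[Theorem~2.4]{LP}, with the same scheme and
the same order of limits. Part (i) provides explicit diagonal sequences, for
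instance $\alpha=h^{1/4}$. As in \cite{LP}, the volume constraint is imposed
exactly at each step, and integrality of the varifolds is not asserted.
\end{remark}

\begin{remark}[On the test fields]
We prove \eqref{EDI} with the supremum taken over all bounded measurable maps
$B:(s,T)\to C^1(\T;\R^d)$ with $B(t)\in S_{\chi(t)}$ for almost every $t$. Thus
no regularity in time is required of the test fields.
\end{remark}

\section{Proof of Theorem \ref{main}}

Set $E_0:=E[\chi_0]$. Throughout we assume $0<h\le\alpha^2\le1$ and write
\[
 \eps:=\alpha^2+\frac{\sqrt h}\alpha,
 \qquad\text{so that}\qquad h\le\frac h{\alpha^2}\le\eps .
\]
The constants $C,h_0>0$ may depend on $d$, $\chi_0$, the mollifier, and a bound
$M$ for the $C^1$ norms of the test functions. They never depend on $h$, $\alpha$
or the step $n$.

\subsection{Minimizing movements scheme}\label{scheme}
Let $\rho\in C_c^\infty(B_1(0))$ be even and nonnegative with unit integral, and
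let $\rho_r:=r^{-d}\rho(\cdot/r)$. For $f\in BV(\T)$ and Lipschitz $g\ge0$ we have
\begin{gather}
 \norm{f-\rho_r*f}_{L^1}\le r\,|\nabla f|(\T),\label{moll1}\\
 \int g\,|\rho_h*\nabla f|\d x\le\int\rho_h*g\d|\nabla f|
 \le\int g\d|\nabla f|+h\operatorname{Lip}(g)\,|\nabla f|(\T).\label{moll2}
\end{gather}
Let $\mathcal M:=BV(\T;\{0,1\})$ for MCF. For volume preserving MCF, let
$\mathcal M$ consist of those $\chi\in BV(\T;\{0,1\})$ with
$\int\chi\d x=\int\chi_0\d x$. In both cases the set
$\mathcal K:=\{\chi\in\mathcal M:E[\chi]\le E_0\}$ is compact in $L^2(\T)$. For
$\chi\in\mathcal K$, $\zeta\in C^1(\T)$ and $f\in L^2(\T)$ define
\[
 \norm\zeta_\chi^2:=\int\zeta^2|\rho_h*\nabla\chi|\d x
 +\alpha^2\int(\zeta^2+|\nabla\zeta|^2)\d x,\qquad
 \norm f_{\chi,*}:=\sup_{\norm\zeta_\chi\le1}\int f\zeta\d x .
\]
The first expression is the quadratic form of
$\mathcal A=|\rho_h*\nabla\chi|+\alpha^2(I-\Delta)$. Hence
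$\norm f_{\chi,*}=\norm{\mathcal A^{-1/2}f}_{L^2}$, and \eqref{intro} reads
\begin{equation}\label{MM}
 \chi_n\in\operatorname*{arg\,min}_{\chi\in\mathcal M}
 \Big(E[\chi]+\frac1{2h}\norm{\chi-\chi_{n-1}}_{\chi_{n-1},*}^2\Big),
 \qquad n\ge1.
\end{equation}
Suppose $\chi_{n-1}\in\mathcal K$. Competitors outside $\mathcal K$ do worse than
$\chi_{n-1}$, and the functional is lower semicontinuous in $L^2$ because
$\norm f_{\chi,*}\le\alpha^{-1}\norm f_{L^2}$. So minimizers exist, belong to
$\mathcal K$, and satisfy
\begin{equation}\label{basic}
 E[\chi_n]+\frac1{2h}\norm{\chi_n-\chi_{n-1}}_{\chi_{n-1},*}^2\le E[\chi_{n-1}].
\end{equation}
The discrete flow is given by $\chi^h(t):=\chi_{n-1}$ and
$\mu^h_t:=\mu_{\chi_{n-1}}$ for $t\in[(n-1)h,nh)$. We also use the piecewise
affine functions $\widehat\chi^h$ and $e^h$ that take the values $\chi_n$ and
$E[\chi_n]$ at $t=nh$.

If $\chi_0$ is constant, then \eqref{basic} gives $\chi_n=\chi_0$ for all $n$, and
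the theorem holds with $\mu=0$. We exclude this case from now on. Finally, we note
that \eqref{moll2} and $h\le\alpha^2$ imply
\begin{equation}\label{normbound}
 \norm\zeta_\chi^2\le\int\zeta^2\d|\nabla\chi|+C\alpha^2\norm\zeta_{C^1}^2
 \le C\norm\zeta_{C^1}^2\qquad\forall\chi\in\mathcal K .
\end{equation}

\subsection{Discrete energy inequality}
If $B$ is a smooth vector field with $\norm B_{C^1}\le M$ and $hM\le\frac12$,
then $\Phi_s:=\mathrm{id}+sB$ is a diffeomorphism of $\T$ for $0\le s\le h$. We
set $\chi^B:=\chi\circ\Phi_h^{-1}$.

\begin{lemma}\label{deform}
For such $B$ and $h$, and every $\chi\in\mathcal K$,
\begin{align}
 E[\chi^B]&\le E[\chi]+h\,\delta\mu_\chi(B)+Ch^2,\label{perim}\\
 \norm{\chi^B-\chi}_{\chi,*}^2&\le h^2\int|B|^2\d|\nabla\chi|+Ch^2\eps.\label{cost}
\end{align}
\end{lemma}

\begin{proof}
Let $u_s:=\chi\circ\Phi_s^{-1}$ and $\nu:=\nabla\chi/|\nabla\chi|$. The change of
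variables formula for the perimeter \cite[Proposition~17.1]{Maggi} states that
\[
 E[u_s]=\int\det\nabla\Phi_s\,\big|(\nabla\Phi_s)^{-T}\nu\big|\d|\nabla\chi| .
\]
The integrand equals $1+s(\Id-\nu\otimes\nu):\nabla B+O(s^2M^2)$. This proves
\eqref{perim}, and also $E[u_s]\le C$ for $s\le h$.

The field $B_s:=B\circ\Phi_s^{-1}$ satisfies $\norm{B_s}_{C^1}\le C$ and
$|B_s-B|\le Ch$. For $\zeta\in C^1(\T)$, we differentiate
$\int\zeta u_s\d x=\int\chi\,(\zeta\circ\Phi_s)\det\nabla\Phi_s\d x$ in $s$ and
change variables back. This gives
\begin{equation}\label{transport}
 \int\zeta(u_s-\chi)\d x=\int_0^s\!\!\int u_r\Div(\zeta B_r)\d x\d r .
\end{equation}
The right-hand side is at most $Ch\sup|\zeta|$, since $E[u_r]\le C$. Hence
$\norm{u_s-\chi}_{L^1}\le Ch$. As $|u_s-\rho_h*\chi|\le1$, we infer from
\eqref{moll1} that
\[
 \norm{u_s-\rho_h*\chi}_{L^2}^2\le\norm{u_s-\rho_h*\chi}_{L^1}\le Ch .
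\]
We now replace $u_s$ by $\rho_h*\chi$ and integrate by parts. By the
Cauchy--Schwarz inequality and
$\norm{\Div(\zeta B_s)}_{L^2}\le C\alpha^{-1}\norm\zeta_\chi$,
\begin{align*}
 \int u_s\Div(\zeta B_s)\d x
 &=-\int\zeta B_s\cdot(\rho_h*\nabla\chi)\d x
   +\int(u_s-\rho_h*\chi)\Div(\zeta B_s)\d x\\
 &\le\norm\zeta_\chi\Big[\Big(\int|B_s|^2|\rho_h*\nabla\chi|\d x\Big)^{\frac12}
   +C\frac{\sqrt h}\alpha\Big].
\end{align*}
By \eqref{moll2}, the last integral is at most $\int|B|^2\d|\nabla\chi|+Ch$.
Therefore \eqref{transport} with $s=h$ yields
\[
 \norm{\chi^B-\chi}_{\chi,*}\le
 h\Big[\Big(\int|B|^2\d|\nabla\chi|+Ch\Big)^{\frac12}+C\frac{\sqrt h}\alpha\Big],
\]
and \eqref{cost} follows by squaring.
\end{proof}

For an oriented varifold $\mu$ we introduce the expression
\[
 \mathcal D(\mu;\zeta,B):=\delta\mu(B)-\frac12\int(\zeta^2+|B|^2)\d|\mu|,
\]
which is linear in $\mu$.

\begin{proposition}\label{discrete}
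If $\norm\zeta_{C^1},\norm B_{C^1}\le M$ and $h\le h_0$, then for all $n\ge1$
\begin{equation}\label{key}
 \frac{E[\chi_n]-E[\chi_{n-1}]}h+\int\zeta\,\frac{\chi_n-\chi_{n-1}}h\d x
 +\mathcal D(\mu_{\chi_{n-1}};\zeta,B)\le C\big(\eps+|b(\chi_{n-1},B)|\big).
\end{equation}
\end{proposition}

\begin{proof}
By density we may assume that $B$ is smooth. Write $\chi:=\chi_{n-1}$ and
$b:=b(\chi,B)$. There is a smooth field $\widetilde B$ with
\[
 \chi^{\widetilde B}\in\mathcal M,\qquad
 \norm{\widetilde B+B}_{C^1}\le C(h+|b|)\le C .
\]
Indeed, for MCF we take $\widetilde B=-B$, and for volume preserving MCF we apply
Lemma~\ref{volume} to $-B$. We use $\chi^{\widetilde B}$ as a competitor in
\eqref{MM}. By Lemma~\ref{deform},
\begin{align*}
 E[\chi_n]+\frac1{2h}\norm{\chi_n-\chi}_{\chi,*}^2
 &\le E[\chi]+h\,\delta\mu_\chi(\widetilde B)
   +\frac h2\int|\widetilde B|^2\d|\nabla\chi|+Ch\eps\\
 &\le E[\chi]-h\,\delta\mu_\chi(B)+\frac h2\int|B|^2\d|\nabla\chi|+Ch(\eps+|b|).
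\end{align*}
On the other hand, Young's inequality and \eqref{normbound} give
\[
 \int\zeta(\chi_n-\chi)\d x
 \le\frac1{2h}\norm{\chi_n-\chi}_{\chi,*}^2+\frac h2\norm\zeta_\chi^2
 \le\frac1{2h}\norm{\chi_n-\chi}_{\chi,*}^2+\frac h2\int\zeta^2\d|\nabla\chi|+Ch\eps .
\]
Add the two inequalities and divide by $h$.
\end{proof}

\subsection{Uniform estimates and compactness}\label{compact}
Summing \eqref{basic} gives
$\int_0^\infty\norm{\partial_t\widehat\chi^h}_{\chi^h(t),*}^2\d t\le2E_0$. Let
$0<t-s\le1$ and $f:=\widehat\chi^h(t)-\widehat\chi^h(s)$. By \eqref{normbound} and
the Cauchy--Schwarz inequality in time,
$\int f\zeta\d x\le C\norm\zeta_{C^1}(t-s)^{1/2}$ for all $\zeta\in C^1(\T)$. We
choose $\zeta=\rho_r*f$ with $r=(t-s)^{1/4}$. Since $|f|\le1$ and
$|\nabla f|(\T)\le2E_0$, we obtain from \eqref{moll1}
\begin{equation}\label{holder}
 \norm f_{L^2}^2=\int f\,(f-\rho_r*f)\d x+\int f\,\rho_r*f\d x
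 \le2E_0r+\frac Cr(t-s)^{\frac12}\le C(t-s)^{\frac14}.
\end{equation}
In particular, $\norm{\chi^h(t)-\widehat\chi^h(t)}_{L^2}^2\le Ch^{1/4}$ for all $t$.

Consider any sequence of discrete flows with $h\to0$; the parameter $\alpha$ may
be fixed or vary with $h$. After passing to a subsequence, the following holds.
\begin{itemize}
\item The functions $\widehat\chi^h$ take values in the convex hull of
$\mathcal K$, which is precompact in $L^2(\T)$. By \eqref{holder} and the
Arzel\`a--Ascoli theorem, $\widehat\chi^h$ and $\chi^h$ converge in $L^2(\T)$,
locally uniformly in time, to some $\chi\in C([0,\infty);L^2(\T))$. Moreover,
$\chi(0)=\chi_0$ and $\chi(t)\in\mathcal K$ for all $t$.
\item The dual of the separable space $L^1(0,\infty;C(\T\times\Sd))$ consists of
the bounded, weakly* measurable families of measures on $\T\times\Sd$. Since
$E[\mu^h_t]\le E_0$, the Banach--Alaoglu theorem gives such a family of oriented
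varifolds $\mu_t$ with $\mu^h\to\mu$ in the sense of \eqref{weakstar}.
\item The functions $e^h$ are nonincreasing with values in $[0,E_0]$. By Helly's
theorem they converge at every $t\ge0$ to a function $e\ge0$ with $e(0)=E_0$.
\end{itemize}
We have $\int_0^\infty|E[\mu_t^h]-e^h(t)|\d t\le hE_0$. Testing \eqref{weakstar}
with functions of $t$ alone, we thus find
\begin{equation}\label{mass}
 E[\mu_t]=e(t)\qquad\text{for almost every }t>0 .
\end{equation}

\subsection{Limit as $(h,\alpha)\to0$}
We now prove part (i), so that $\eps\to0$. By uniqueness of limits, it suffices
to show that the couple $(\chi,\mu)$ from Section~\ref{compact} is a varifold
solution.

\subsubsection{Admissibility}
The map $\chi$ is bounded in $BV$ and continuous in $L^2$, and $t\mapsto E[\mu_t]$
is measurable. For $\eta\in C^1(\T;\R^d)$ we have
$\int p\cdot\eta\d\mu_t^h=-\int\chi^h(t)\Div\eta\d x$. We multiply by a function
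in $C_c(0,\infty)$, integrate in time and pass to the limit. Letting $\eta$ run
through a countable dense set gives \eqref{compat} for almost every $t$.

\subsubsection{Limit of the discrete inequality}
Fix $0\le s<T$, a function $\zeta\in C^1_c(\T\times[0,\infty))$, and a bounded
measurable map $B:(s,T)\to C^1(\T;\R^d)$ with $B(t)\in S_{\chi(t)}$ for almost
every $t$. Set
\[
 L_{s,T}(u;\zeta):=\int u(T)\zeta(T)\d x-\int u(s)\zeta(s)\d x
 -\int_s^T\!\!\int u\,\partial_t\zeta\d x\d t .
\]
For $t\in((n-1)h,nh)$ we apply \eqref{key} to $\zeta(t)$ and $B(t)$. The two
difference quotients in \eqref{key} are the time derivatives of $e^h$ and
$\widehat\chi^h$. Integration over $(s,T)$ therefore gives
\[
 e^h(T)+L_{s,T}(\widehat\chi^h;\zeta)+\int_s^T\mathcal D(\mu^h_t;\zeta(t),B(t))\d t
 \le e^h(s)+C\int_s^T\big(\eps+|b(\chi^h(t),B(t))|\big)\d t .
\]
The last integral tends to zero, because
$b(\chi^h(t),B(t))\to b(\chi(t),B(t))=0$ boundedly for almost every $t$. The
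integral of $\mathcal D$ converges by \eqref{weakstar}. Hence
\begin{equation}\label{limit}
 e(T)+L_{s,T}(\chi;\zeta)+\int_s^T\mathcal D(\mu_t;\zeta(t),B(t))\d t\le e(s).
\end{equation}

\subsubsection{Existence of the velocity}
Let $\omega$ be the Radon measure $\mathrm d|\mu_t|\d t$ on $\T\times(0,\infty)$.
For $\zeta\in C^1_c(\T\times[0,\infty))$, the number $L_{0,T}(\chi;\zeta)$ is
independent of $T$ for large $T$, and we call it $L(\zeta)$. Inequality
\eqref{limit} with $s=0$, $B=0$ and $\lambda\zeta$ in place of $\zeta$ shows that
\[
 \lambda L(\zeta)\le E_0+\frac{\lambda^2}2\norm\zeta_{L^2(\omega)}^2
 \quad\forall\lambda\in\R,\qquad\text{that is,}\qquad
 |L(\zeta)|\le\sqrt{2E_0}\,\norm\zeta_{L^2(\omega)} .
\]
By the Riesz representation theorem there is $V\in L^2(\omega)$ with
$L(\zeta)=-\int V\zeta\d\omega$. We multiply $\zeta$ by monotone cut-off
functions of time that decrease to the indicator function of $[0,T]$. Since
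$\chi$ is continuous in time, we obtain \eqref{kinetic} for every $T>0$. Taking
differences,
\begin{equation}\label{V}
 L_{s,T}(\chi;\zeta)=-\int_s^T\!\!\int V\zeta\d|\mu_t|\d t
 \qquad\forall\,0\le s<T .
\end{equation}

\subsubsection{Sharp energy dissipation}
We insert \eqref{V} into \eqref{limit} and let $\zeta\to-V$ in $L^2(\omega)$,
which is possible by density. This yields
\[
 e(T)+\frac12\int_s^T\!\!\int V^2\d|\mu_t|\d t
 +\int_s^T\Big(\delta\mu_t(B(t))-\frac12\int|B(t)|^2\d|\mu_t|\Big)\d t\le e(s)
\]
for all $0\le s<T$. Taking the supremum over $B$, and recalling \eqref{mass} and
$e(0)=E_0$, we arrive at \eqref{EDI}. Part (i) is proved.

\subsection{Iterated limit}
For fixed $\alpha\in(0,1]$, limit points $(\chi^\alpha,\mu^\alpha)$ as $h\to0$
exist by Section~\ref{compact}. On the set of couples with $0\le\chi\le1$ and
$E[\mu_t]\le E_0$ for almost every $t$, our convergence is induced by a metric,
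because the space of test functions in \eqref{weakstar} is separable. Given
$\alpha_k\to0$ and limit points $(\chi^{\alpha_k},\mu^{\alpha_k})$, choose for each
$k$ a discrete flow with parameters $(h_k,\alpha_k)$, $h_k\le\alpha_k^3$, at
distance less than $1/k$ from $(\chi^{\alpha_k},\mu^{\alpha_k})$. The two sequences
converge along the same subsequences and to the same limits. Thus (ii) follows
from (i). \qed

\appendix
\section{On the volume constraint}

Restoring the volume by means of one additional vector field is a classical
device, see \cite[Chapter~17]{Maggi}; an infinitesimal version appears in
\cite[Appendix~B]{LP}. We need the following form of it, which is uniform over
$\mathcal K$.

\begin{lemma}\label{volume}
Consider volume preserving MCF with nonconstant $\chi_0$. Let $\chi\in\mathcal K$,
let $B$ be smooth with $\norm B_{C^1}\le M$, and let $h\le h_0$. Then there is a
smooth field $\widetilde B$ such that
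\[
 \int\chi^{\widetilde B}\d x=\int\chi\d x,\qquad
 \norm{\widetilde B-B}_{C^1}\le C\big(h+|b(\chi,B)|\big).
\]
\end{lemma}

\begin{proof}
No element of $\mathcal K$ is constant. Hence the relatively open sets
$\{u\in\mathcal K:b(u,\xi)>1\}$, with $\xi$ smooth, cover the compact set
$\mathcal K$, and finitely many of them suffice. After normalization, we obtain a
smooth $\xi$ with $b(\chi,\xi)=1$ and $\norm\xi_{C^1}\le C$, where $C$ does not
depend on $\chi$.

Let $b:=b(\chi,B)$, so that $|b|\le C$. For $|\lambda+b|\le1$ the fields
$B+\lambda\xi$ are uniformly bounded in $C^1$. Thus, for small $h$, the function
\[
 F(\lambda):=\frac1h\int\big(\chi^{B+\lambda\xi}-\chi\big)\d x
 =\frac1h\int\chi\,\big(\det(\Id+h\nabla B+h\lambda\nabla\xi)-1\big)\d x
\]
is well defined and continuous on this interval. Expanding the determinant gives
$|F(\lambda)-(b+\lambda)|\le C_1h$, with $C_1$ independent of $\chi$, $B$ and $h$.
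If $C_1h\le1$, then $F(-b-C_1h)\le0\le F(-b+C_1h)$. So $F$ vanishes at some
$\lambda$ with $|\lambda|\le|b|+C_1h$, and we take $\widetilde B:=B+\lambda\xi$.
\end{proof}

\end{document}
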